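\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbf K}
\newcommand{\A}{\mathbf A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hs}{\mathcal H^{n-1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hd}{H(\Div,\Om)}
\newcommand{\ep}{\varepsilon}

\begin{document}
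\title[Mixed boundary conditions for general elasticity sets]{Mixed boundary conditions in dynamic perfect plasticity for general elasticity sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babadjian and Llerena derived homogeneous mixed boundary conditions in dynamic perfect plasticity from dissipative ones. In dimension three they need an elasticity set of von Mises type. We prove strong convergence, the flow rule and uniqueness in every dimension, with nonhomogeneous data, for isotropic sets, for anisotropic sets with finite strength in plane stress, and for arbitrary sets when the Dirichlet--Neumann interface avoids countably many positions. This covers the Drucker--Prager, Mohr--Coulomb and Rankine models. Existence holds without any of these assumptions. A three-dimensional example with $C^3$ boundary and interface shows that convergence to a unique solution does not.
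\end{abstract}
\maketitle

\section{Introduction}

A body occupying a bounded open set $\Om\subset\R^n$ is perfectly plastic if its stress cannot leave a fixed closed convex set $\K$ of symmetric matrices, the \emph{elasticity set}, and if permanent strain is produced only while the stress lies on $\partial\K$. For small strains, the displacement $u$, the elastic and plastic strains $e$ and $p$, and the stress $\sigma$ obey
\begin{equation}\label{system}
\ddot u-\Div\sigma=f,\qquad Eu=e+p,\qquad \sigma=\A e\in\K,\qquad H(\dot p)=\sigma:\dot p .
\end{equation}
Here $Eu$ is the symmetric gradient, $\A$ is Hooke's tensor and $H$ is the support function of $\K$. The last equation is the \emph{flow rule}. Since $\dot p$ is only a measure, its right-hand side is defined by integration by parts, as a distribution $[\sigma:\dot p]$; see \cite{KT,FG}.

For metals, $\K$ is a cylinder with bounded section around the hydrostatic axis, and the dynamic problem is treated in \cite{AL,DS}. For soils, rocks and concrete, $\K$ is typically a cone and the deviatoric stress is unbounded. General sets $\K$ are treated in \cite{BMo} under Dirichlet conditions, and by Babadjian and Crismale \cite{BC} under a relaxed form of the \emph{dissipative boundary condition} $S\dot u+\sigma\nu=0$, with $S$ positive definite.

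Let $\pO$ be divided into a Dirichlet part $\Gamma_D$, a Neumann part $\Gamma_N$ and an interface $\Sigma$. Following the scalar analysis of \cite{BM}, Babadjian and Llerena \cite{BL} let $\lambda\to\infty$ in
\begin{equation}\label{Slambda}
S_\lambda=(\lambda\mathbf 1_{\Gamma_D}+\lambda^{-1}\mathbf 1_{\Gamma_N})\,\mathrm{Id}.
\end{equation}
For $n\le3$, with $\pO$ and $\Sigma$ of class $C^3$, their Theorem 4.2 asserts weak convergence to the unique solution of the homogeneous mixed problem. The flow rule and uniqueness rest on the \emph{convexity inequality} $[\sigma:\dot p]\le H(\dot p)$, which is delicate on $\Sigma$. They are obtained for pure boundary conditions, in the plane, and for $n=3$ when $\K$ is a cylinder as above. Three-dimensional soil models and nonhomogeneous data are left aside.

Our main result, Theorem \ref{main}, gives strong convergence, the flow rule and uniqueness in every dimension in each of the following situations.
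\begin{itemize}
\item[(i)] The plane stress sections of $\K$ are bounded, $\Om$ is Lipschitz, and $\Gamma_N$ satisfies a corkscrew condition. In even dimension a mild further condition on $\K$ is needed.
\item[(ii)] $\K$ is isotropic, or comparable to an isotropic set, $\pO$ is $C^{1,1}$ near $\Sigma$, and $\Sigma$ is Lipschitz.
\item[(iii)] $\K$ is arbitrary, $\Om$ is Lipschitz, and $\Sigma=\{\phi=s\}$, where $\phi$ is continuous and $s$ lies outside a countable set.
\end{itemize}
Time-dependent boundary displacements and safe surface loads are allowed. Without (i)--(iii), we still obtain a solution satisfying the flow rule, as a limit of dissipative solutions whose stiff part is slightly withdrawn from $\Sigma$.

One would like to remove (i)--(iii) altogether when the geometry is smooth. Theorem \ref{sharp} shows that this is impossible under the regularity assumptions of \cite{BL}: for a certain anisotropic $\K$ in dimension three, the conclusion of \cite[Theorem 4.2]{BL} is false. We do not know whether there is such an example with $C^\infty$ boundary. The planar result of \cite{BL} for arbitrary $\K$ is neither used nor reproved here.

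Everything is reduced to the density of smooth admissible stresses. In case (i) the stress is bounded on average near $\Gamma_N$. The hypothesis says that the recession cone of $\K$ avoids the wave cone of the divergence, a condition known in compensated compactness (compare \cite{ADHRS}). In case (ii) we adapt the tangential mollification used for symmetric systems \cite{F,R}; the new point is that a rotating frame makes the boundary matrix constant while preserving $\K$. Case (iii) uses a monotonicity argument of a kind familiar in $\Gamma$-convergence \cite{DM}. The evolution is written as a variational inequality for the stress, as in \cite{DL}, and the limit is taken by monotone operator methods \cite{Br,At}.

Section 2 fixes notation. Section 3 contains the density results and the example. Section 4 treats the evolution problem.

\section{Notation and preliminaries}

\subsection{Linear algebra}
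We write $\M$ for the symmetric $n\times n$ matrices, with scalar product $\xi:\xi'$ and closed balls $\mathbf B_r$ centred at $0$. The symmetrized tensor product is $a\odot b$, and $s^-=\max(-s,0)$. If $\K\subset\M$ is closed, convex and contains $0$, its recession cone is $\K^\infty=\{\xi: t\xi\in\K\ \forall t>0\}$. It contains all cluster points of $\xi_k/|\xi_k|$ when $\xi_k\in\K$ and $|\xi_k|\to\infty$.

\subsection{Measures}
Bounded Radon measures are denoted by $\mathcal M$. Let $H(\xi)=\sup_{\tau\in\K}\tau:\xi$. For $O\subset\R^n$ open and $q\in\mathcal M(O;\M)$, set $H(q)=H(dq/d|q|)|q|$. Then
\begin{equation}\label{dual}
H(q)(O)=\sup\Big\{\int\tau:dq\ :\ \tau\in C_c^\infty(O;\K)\Big\}.
\end{equation}
See \cite{DT} for bounded $\K$; the general case follows by monotone convergence from $\K\cap\mathbf B_R$. Boundary integrals are taken with respect to $\Hs$.

\subsection{Functional spaces}
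Let $\Om$ be bounded and Lipschitz, with outer normal $\nu$. A bar over a function denotes extension by zero, and $\omega_\ep$ is a standard mollifier. Fields in $\Hd=\{\sigma\in L^2(\Om;\M):\Div\sigma\in L^2\}$ have a normal trace $\sigma\nu\in H^{-1/2}(\pO)$. It vanishes on a relatively open set $\Gamma$ exactly when $\Div\bar\sigma=\overline{\Div\sigma}$ outside $\pO\setminus\Gamma$. Every continuous linear form on $\Hd$ can be written as
$$L_{v,\eta}(\tau)=-\int_\Om(\tau:\eta+v\cdot\Div\tau)\,dx,\qquad v\in L^2(\Om;\R^n),\ \eta\in L^2(\Om;\M).$$
If moreover $v\in BD(\Om)$, that is, $Ev\in\mathcal M(\Om;\M)$, then $v$ has a trace in $L^1(\pO)$ and, by \cite{Bab},
\begin{equation}\label{green}
L_{v,\eta}(\tau)=\int_\Om\tau:d(Ev-\eta)-\int_\pO v\cdot\tau\nu\qquad\text{for }\tau\in C^1(\overline\Om;\M).
\end{equation}
In particular $\bar v\in BD(\R^n)$, and $E\bar v=-v\odot\nu\,\Hs$ on $\pO$.

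\section{Duality between stress and plastic strain}

\noindent$(H_1)$ \textbf{The reference configuration.} $\Om\subset\R^n$, $n\ge2$, is a bounded Lipschitz open set. Its boundary is the disjoint union of relatively open sets $\Gamma_D,\Gamma_N$ and a set $\Sigma$ with $\Hs(\Sigma)=0$. We put $N=\Gamma_N\cup\Sigma$, a compact set.

\noindent$(H_2)$ \textbf{Plastic properties.} $\K\subset\M$ is closed and convex, with $0$ in its interior.

A field $\rho\in C^1(\overline\Om;\M)$ is \emph{safe} if $\rho(x)+\mathbf B_r\subset\K$ for some $r>0$ and all $x$. It defines a surface load $g=\rho\nu$. Set
\begin{gather*}
\cK=\{\sigma\in\Hd:\sigma\in\K\text{ a.e.}\},\qquad \cK_\rho=\{\sigma\in\cK:\sigma\nu=g\text{ on }\Gamma_N\},\\
\cD_\rho=\{\tau\in C^1(\overline\Om;\K):\tau=\rho\text{ near }N\},
\end{gather*}
and let $\cC_\rho\subset\cK_\rho$ be the closure of $\cD_\rho$ in $\Hd$. The property we study is
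\begin{equation}\tag{D}\label{D}
\cC_0=\cK_0 .
\end{equation}
Let $\mathcal A$ be the set of triples $(v,\eta,q)\in(BD\cap L^2)(\Om)\times L^2(\Om;\M)\times\mathcal M(\Om\cup\Gamma_D;\M)$ such that $Ev=\eta+q$ in $\Om$, $q=-v\odot\nu\,\Hs$ on $\Gamma_D$, and $H(q)$ is finite.

The first lemma is a variant of \cite[Lemma 2.3]{DMDSM}. It gives \eqref{D} when $\Sigma=\emptyset$.

\begin{lemma}\label{approx}
Let $\sigma\in\cK$ satisfy $\sigma\nu=0$ on a relatively open set $\Gamma\subset\pO$, and let $N'\subset\Gamma$ be compact. Then $\sigma$ is a limit in $\Hd$ of fields in $C^1(\overline\Om;\K)$ that vanish near $N'$. If $\sigma$ is bounded, they are uniformly bounded. If $N'=\emptyset$ and $\sigma\in H^1$, they converge in $H^1$.
\end{lemma}

\begin{proof}
Cover $\overline\Om$ by finitely many balls $B_i$ of three kinds: $\overline B_i\subset\Om$; $B_i$ centred on $\pO$ with $\overline B_i\cap N'=\emptyset$; $B_i$ centred on $N'$ with $2B_i\cap\pO\subset\Gamma$. In the last two cases we require $\Om$ to be, in $2B_i$, a Lipschitz epigraph in a direction $y_i$. Let $z_i=0,\ y_i,\ -y_i$ in the respective cases, and let $\sigma_i^\ep=(\omega_{c\ep}*\bar\sigma)(\cdot+\ep z_i)$ with $c$ small. These fields are $\K$-valued and tend to $\sigma$ in $H(\Div,\Om\cap B_i)$. Those of the third kind vanish near $B_i\cap\pO$. For a subordinate partition of unity $(\theta_i)$, the convex combinations $\sum_i\theta_i\sigma_i^\ep$ have all the stated properties.
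\end{proof}

\begin{lemma}\label{support}
Let $\rho$ be safe and $v,\eta\in L^2$. Then $L_{v,\eta}$ is bounded above on $\cC_\rho$ if and only if $(v,\eta,q)\in\mathcal A$ for some $q$. In that case
$$\sup_{\tau\in\cC_\rho}L_{v,\eta}(\tau-\rho)=H(q)(\Om\cup\Gamma_D)-\int\rho:dq\ \ge\ r|q|(\Om\cup\Gamma_D).$$
\end{lemma}

\begin{proof}
If the supremum is finite, testing with $\rho+\zeta$, $\zeta\in C_c^\infty(\Om;\mathbf B_r)$, shows that $v\in BD(\Om)$. For $v\in BD(\Om)$ define $q$ by the two kinematic relations. By \eqref{green}, $L_{v,\eta}(\tau-\rho)=\int(\tau-\rho):dq$ on $\cD_\rho$, which gives ``$\le$'' in the identity. For the converse take $\tau=\chi\tau_0+(1-\chi)\rho$, where $\tau_0\in C_c^\infty(\R^n\setminus N;\K)$ and the cut-off $\chi$ increases to $\mathbf 1_{\R^n\setminus N}$, and use \eqref{dual}. Finally $H(\xi)-\rho:\xi\ge r|\xi|$.
\end{proof}

\begin{definition}
As in \cite{KT,FG,BL}, for $\sigma\in\cK_\rho$, $(v,\eta,q)\in\mathcal A$ and $\varphi\in C_c^\infty(\R^n)$ we set
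$$\langle[\sigma:q],\varphi\rangle=L_{v,\eta}(\varphi\sigma)+\int_{\Gamma_N}\varphi\,g\cdot v=L_{v,\eta}(\varphi(\sigma-\rho))+\int\varphi\rho:dq .$$
\end{definition}

By \eqref{green} the two expressions agree, and $[\tau:q]=\tau:q$ for $\tau\in\cD_\rho$. Passing to the limit,
\begin{equation}\label{conv}
[\sigma:q]\le H(q)\quad\text{in }\R^n
\end{equation}
for all $\sigma\in\cC_\rho$. The first assertion below is \cite[Proposition 3.2]{BL}; we give a short proof for our loads.

\begin{proposition}\label{off}
Let $\sigma\in\cK_\rho$ and $(v,\eta,q)\in\mathcal A$. Then \eqref{conv} holds in $\R^n\setminus\Sigma$. It holds in $\R^n$ if, near each point of $\Sigma$, $[\sigma:q]\le\mu$ for a finite measure $\mu\ge0$ with $\mu(\Sigma)=0$.
\end{proposition}

\begin{proof}
Let $B$ be a ball centred at $x_0\in\overline\Om$, with $\overline B\cap\Sigma=\emptyset$, on which $|\rho-\rho(x_0)|\le\ep$. For $\theta\in C_c^\infty(B;[0,1])$, the field $\theta(\sigma-\rho)$ takes values in $\K-\rho(x_0)+\mathbf B_\ep$ and has zero normal trace near $N$. Apply Lemma \ref{approx} and \eqref{conv} to this convex set, whose support function is $H(\xi)-\rho(x_0):\xi+\ep|\xi|$. We get $[\sigma:q]\le H(q)+2\ep|q|$ in $B$. A partition of unity and $\ep\to0$ give the first assertion.

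For the second, split $\varphi\ge0$ as $(1-\chi)\varphi+\chi\varphi$, where $\chi=1$ near $\Sigma$. Let $\chi$ decrease to $\mathbf 1_\Sigma$, so that $\int\chi\varphi\,d\mu\to0$.
\end{proof}

\begin{proposition}\label{equiv}
Property \eqref{D} holds if and only if \eqref{conv} holds for all $\sigma\in\cK_0$ and all triples in $\mathcal A$. If \eqref{D} holds for a closed convex set $\K'$ with $c\K'\subset\K\subset c^{-1}\K'$, $c>0$, then $\cC_\rho=\cK_\rho$ for $\K$ and every safe $\rho$.
\end{proposition}

\begin{proof}
Suppose that $\sigma\in\cK_\rho$ satisfies \eqref{conv} for all triples. Taking $\varphi=1$ on $\overline\Om$, Lemma \ref{support} gives $L(\sigma)\le\sup_{\cC_\rho}L$ for every continuous linear form $L$. Hence $\sigma\in\cC_\rho$, which proves the first assertion.

Now assume \eqref{D} for $\K'$, with support function $H'\le H/c$, and let $\sigma\in\cK_\rho$. As $\rho$ is bounded, $\sigma-\rho$ takes values in $C\K'$ for some $C$. By \eqref{conv} for $\K'$, $[\sigma:q]\le CH'(q)+\rho:q\le C'H(q)$. Proposition \ref{off} improves this to \eqref{conv}, and so $\sigma\in\cC_\rho$.
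\end{proof}

\subsection{Finite strength in plane stress}

Consider the following conditions.
\begin{itemize}
\item[(P)] For each unit vector $y$, the set $\{\xi\in\K:\xi y=0\}$ is bounded. Moreover $\K^\infty$ is a line or contains no line.
\item[(C)] There is $\kappa\in(0,1)$ such that, for all small $\delta$ and all $x\in N$, some $y\in\pO$ satisfies $|x-y|\le\delta$ and $B(y,\kappa\delta)\cap\pO\subset\Gamma_N$.
\end{itemize}
The first part of (P) means that nonzero elements of $\K^\infty$ are invertible. For odd $n$ it implies the second part: if $\pm M,M'\in\K^\infty$ with $M\neq0$, then $\det(M'+tM)$ has a real root, so $M'\in\R M$.

\begin{proposition}\label{plane}
Property \eqref{D} holds under {\rm(P)} and {\rm(C)}. It also holds whenever $\K$ is bounded.
\end{proposition}

\begin{proof}
\emph{Step 1.} Write $m_B$ for the mean over a ball $B$ of radius $R$. We claim that, under (P), every $\K$-valued $\sigma\in H(\Div,B)$ satisfies
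\begin{equation}\label{harnack}
m_B|\sigma|\le C\big(1+m_{B/4}|\sigma|+R\,m_B|\Div\sigma|\big),\qquad C=C(\K).
\end{equation}
By scaling, let $B$ be the unit ball.

Suppose that $\K^\infty$ contains no line. The convex hull of its unit elements is then a compact set of invertible matrices. Its image under $\xi\mapsto\xi y$ is strictly separated from $0$, for each unit vector $y$. A partition of unity on the sphere gives a smooth $a(y)$ with $a(y)\cdot\xi y\ge2|\xi|$ on $\K^\infty$. Hence $a(y)\cdot\xi y\ge|\xi|-C$ on $\K$. Let $\psi(x)=\chi(|x|)a(x/|x|)$, where $\chi$ is Lipschitz, $\chi=0$ near $0$, and $\chi(s)=1-s$ on $[\theta,1]$. If $\theta<1$ is close to $1$, then on $B\setminus\theta B$
$$\sigma:D\psi\le-|\sigma|+C+C(1-\theta)|\sigma|\le C-|\sigma|/2 .$$
Since $\int\sigma:D\psi=-\int\psi\cdot\Div\sigma$, we get \eqref{harnack} with $\theta B$ in place of $B/4$. Finitely many iterations give the claim.

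Suppose that $\K^\infty=\R M$. Then $\sigma=\pi M+\sigma'$ with $\sigma'\perp M$ and $|\sigma'|\le C$. The function $\zeta=\operatorname{sign}\pi-4^nm_B(\operatorname{sign}\pi)\mathbf 1_{B/4}$ is bounded and has mean zero. By Bogovskii's theorem \cite[Theorem III.3.1]{Ga}, $\zeta=\Div(M\psi)=M:D\psi$ for some $\psi\in W_0^{1,2n}(B;\R^n)$ of norm at most $C$. In particular $|\psi|\le C$, so $\int\pi\zeta\le C(1+\int|\Div\sigma|)$, and \eqref{harnack} follows.

\emph{Step 2.} Let $\sigma\in\cK_0$. Near a point of $\Sigma$, write $\Om$ as the epigraph, in the direction $e_n$, of a $\Lambda$-Lipschitz function. Let $V$ be a smaller neighbourhood of that point. Put $c=\kappa/(2\sqrt{1+\Lambda^2})$ and $\sigma_\delta=(\omega_{c\delta}*\bar\sigma)(\cdot+\delta e_n)$. Then $\sigma_\delta$ is $\K$-valued and tends to $\sigma$ in $H(\Div,\Om\cap V)$. We claim that
\begin{equation}\label{layer}
|\sigma_\delta(x)|\le C(1+\delta f_\delta(x))\qquad\text{if }x\in\Om\cap V,\ \dist(x,N)\le2\delta,
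\end{equation}
where $f_\delta(x)=m_{B(x,C\delta)}|\overline{\Div\sigma}|$ is bounded in $L^2$. For bounded $\K$ this is trivial, with any $\kappa$.

Otherwise (C) provides $y\in\pO$ with $|x-y|\le3\delta$ and $B(y,\kappa\delta)\cap\pO\subset\Gamma_N$. Join $x+\delta e_n$ to $y+\delta e_n$, staying at height at least $\delta$ above the graph, and then descend vertically to $y-\kappa\delta e_n/2$. This can be done with length at most $C\delta$. Balls of radius $c\delta$ centred on the path miss $\pO\setminus\Gamma_N$, so \eqref{harnack} applies to $\bar\sigma$ on them. The last ball lies outside $\Om$. Choose a bounded number of these balls with $B_i/4\subset B_{i+1}$. Iterating \eqref{harnack} gives \eqref{layer}.

\emph{Step 3.} Let $(v,\eta,q)\in\mathcal A$ and $0\le\varphi\in C_c^\infty(V)$. Take a smooth $\chi_\delta$ with values in $[0,1]$, equal to $0$ near $N$ and to $1$ where $\dist(\cdot,N)\ge2\delta$, with $|\nabla\chi_\delta|\le C/\delta$. As $\chi_\delta\sigma_\delta\in\cD_0$, we have $L_{v,\eta}(\varphi\chi_\delta\sigma_\delta)\le\int\varphi\,dH(q)$. Let $\Om_\delta=\{x\in\Om:\dist(x,\pO)\le2\delta\}$. Expanding the divergence and using \eqref{layer},
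$$\langle[\sigma:q],\varphi\rangle\le\int\varphi\,dH(q)+C\limsup_{\delta\to0}\int_{\Om_\delta}\varphi|v|\,(\delta^{-1}+f_\delta)\,dx .$$
The term with $f_\delta$ tends to $0$ because $v\in L^2$. For the other, fix a basis of unit vectors $a$ close to $e_n$, and $C_0$ such that $x-C_0\delta a\notin\Om$ for $x\in\Om_\delta\cap V$. Since $\partial_a(a\cdot\bar v)=a\cdot E\bar v\,a$,
$$\int_{\Om_\delta}\varphi|a\cdot v|\,dx\le\int\varphi\,\big|a\cdot(\bar v-\bar v(\cdot-C_0\delta a))\big|\,dx\le\int_0^{C_0\delta}\!\!\int\varphi(\cdot+sa)\,d|E\bar v|\,ds .$$
Thus $[\sigma:q]\le H(q)+C|E\bar v|$ in $V$. This measure does not charge $\Sigma$, and Propositions \ref{off} and \ref{equiv} conclude.
\end{proof}

\subsection{Isotropic elasticity sets}

We now allow infinite strength in plane stress.
\begin{itemize}
\item[(I)] There is $C$ such that $Q\K Q^T\subset C\K$ for all $Q\in SO(n)$.
\item[(R)] Near each point of $\Sigma$, in suitable orthonormal coordinates $x=(x',x_n)$, $x'=(x_1,x'')$, we have $\Om=\{x_n>\beta(x')\}$ with $\beta\in C^{1,1}$. The sets $\Gamma_D,\Sigma,\Gamma_N$ are the parts of the graph where $x_1-\ell(x'')$ is negative, zero and positive, with $\ell$ Lipschitz.
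\end{itemize}

\begin{proposition}\label{iso}
Property \eqref{D} holds under {\rm(I)} and {\rm(R)}.
\end{proposition}

\begin{proof}
By Proposition \ref{equiv} we may replace $\K$ by $\bigcap_QQ\K Q^T$, and so assume $Q\K Q^T=\K$ for all rotations. By a cut-off and Propositions \ref{off} and \ref{equiv}, it suffices to show that $\sigma\in\cC_0$ when $\sigma\in\cK_0$ is compactly supported in a chart given by (R). Extend $\beta$ and $\ell$ so that $\beta,\nabla\beta,\ell$ are globally Lipschitz.

Let $\Theta(x',t)=(x',t+\beta(x'))$ and $m=(1+|\nabla\beta|^2)^{1/2}$. Choose a Lipschitz field $Q(x')\in SO(n)$ with $mQe_n=(-\nabla\beta,1)$. For $s\in L^2(\R^n;\M)$ define $\mathcal Ts$ by $(\mathcal Ts)\circ\Theta=m^{-1}QsQ^T$. The chain rule gives
$$Q^T(\Div\mathcal Ts)\circ\Theta=Ps:=\partial_t(se_n)+\sum_{i=1}^{n-1}\partial_i(B_is)+B_0s,$$
where $B_is=m^{-1}sQ^Te_i$ and $B_0s=-\sum_i(\partial_iQ^T)QB_is$. This holds weakly on any open set where either side is in $L^2$, since $\Theta$ and $Q$ preserve Lipschitz test functions. The coefficient of $\partial_t$ is constant, the $B_i$ are Lipschitz, and $B_0$ is bounded.

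Let $s=\mathcal T^{-1}\bar\sigma$. It vanishes for $t<0$, and $Ps$ agrees with some $k\in L^2(\R^n;\R^n)$ outside $Z_0$, where $Z_a=\{t=0,\ x_1\le\ell(x'')-a\}$. Take a smooth probability density $\omega$ with compact support in $\{y\in\R^{n-1}:y_1>\operatorname{Lip}(\ell)|y''|\}$, and set $s_h(x',t)=\int\omega(y)s(x'+hy,t)\,dy$. Then $(Ps)_h=k_h$ outside $Z_{ch}$, for some $c>0$. Moreover
$$Ps_h-(Ps)_h=\sum_{i=1}^{n-1}\partial_i\big(B_is_h-(B_is)_h\big)+B_0s_h-(B_0s)_h\to0\quad\text{in }L^2(\R^n).$$
This is Friedrichs' lemma: the $i$th term equals
$$(\partial_iB_i)s_h+\int\partial_i\omega(y)\,\frac{B_i(x'+hy)-B_i(x')}{h}\,s(x'+hy,t)\,dy,$$
so its norm is at most $C\|s\|_{L^2}$, and it tends to $0$ when $s\in C_c^\infty$.

Consequently $\mathcal Ts_h\to\sigma$ in $\Hd$, and $\mathcal Ts_h$ has zero normal trace on a relative neighbourhood of $N$. By isotropy $s(x',t)\in m(x')\K$. Since $m(x'+hy)\le(1+Ch)m(x')$, convexity and isotropy give $\mathcal Ts_h\in(1+Ch)\K$. By Lemma \ref{approx}, $(1+Ch)^{-1}\mathcal Ts_h\in\cC_0$. Let $h\to0$.
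\end{proof}

\begin{remark}
The cylinders of \cite{BL} satisfy both (P) and (I). So does every Mohr--Coulomb set $\{m\xi_{\max}-\xi_{\min}\le k\}$, $m>1$, where $\xi_{\max},\xi_{\min}$ are the extreme eigenvalues. All Drucker--Prager sets $\{|\xi_D|+\alpha\operatorname{tr}\xi\le k\}$, with $\xi_D$ the deviator, and the Rankine set $\{\xi_{\max}\le k\}$ satisfy (I). Anisotropic Drucker--Prager sets with small $\alpha$ satisfy (P).
\end{remark}

\subsection{Arbitrary elasticity sets}

\begin{proposition}\label{generic}
Let $\Om$ be bounded and Lipschitz, assume $(H_2)$, and let $\phi\in C(\pO)$. For all but countably many $s\in\R$, the partition $\Gamma_D=\{\phi<s\}$, $\Gamma_N=\{\phi>s\}$, $\Sigma=\{\phi=s\}$ satisfies $(H_1)$ and \eqref{D}.
\end{proposition}

\begin{proof}
Only countably many level sets have positive measure. Write $\cC^s\subset\cK^s$ for the sets $\cC_0\subset\cK_0$ at level $s$. For $s'<s$, Lemma \ref{approx} with $\Gamma=\{\phi>s'\}$ and $N'=\{\phi\ge s\}$ gives $\cK^{s'}\subset\cC^s$. Let $(\tau_j)$ be dense in $\Hd$. The functions $d_j(s)=\dist(\tau_j,\cK^s)$ are nonincreasing, and
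$$d_j(s)\le\dist(\tau_j,\cC^s)\le\lim_{s'\uparrow s}d_j(s').$$
Outside a countable set, all $d_j$ are continuous at $s$. The closed sets $\cC^s$ and $\cK^s$ then have the same distance function, so they coincide.
\end{proof}

\subsection{An exceptional interface in dimension three}

\begin{proposition}\label{example}
There are a bounded $C^3$ domain $\Om\subset\R^3$, a closed $C^3$ curve $\Sigma$ bounding both $\Gamma_D$ and $\Gamma_N$, a set $\K$ satisfying $(H_2)$, and a field $\sigma^*\in\cK_0\setminus\cC_0$. Moreover $\sigma^*$ is a limit in $\Hd$ of bounded fields of $\cK$ whose normal traces converge in $L^2(\pO)$.
\end{proposition}

The material below carries unlimited tension in two horizontal directions. A strong tension band can change height only where a band of the other direction crosses it. We build infinitely many bands, each of which needs the next one in order to end on $\Gamma_D$ or to pass over $\Gamma_N$. A bounded field cannot sustain this infinite regress.

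\begin{proof}
Points are written $(x,t)=(x_1,x_2,t)$. Integer subscripts of $x$, of matrix entries and of the functions $c_1,c_2$ below are read modulo $2$. Fix a small $\gamma>0$ and put
$$\delta=\gamma^{3/2},\qquad h_k=2^{-(1+\delta)^k}.$$
Thus $\gamma^2\ll\delta\ll\gamma$ and $h_{k+1}=h_k^{1+\delta}$. The constants in exponents $O(\cdot)$ are absolute, and estimates are meant for large $k$.

\emph{Step 1: the set $\K$.} Let $s_k=h_k^{-2.4}$, $G_k=s_k^\gamma$, and $G(s)=\inf_{k\ge1}(G_{k-1}+G_ks/s_k)$ for $s\ge0$. This function is concave, nondecreasing and at least $1$. As $G_k$ increases and $G_k/s_k$ decreases, $G_k\le G(s_k)\le2G_k$. Hence
\begin{equation}\label{G}
s^{\gamma/(1+\delta)}\le G(s)\le2s^{\gamma(1+\delta)}\qquad(s\ge s_1).
\end{equation}
Define
$$\K=\big\{\xi:\ |\xi_{12}|\le1,\ \ \xi_{jj}\ge-1,\ \ -1\le(-1)^j\xi_{jt}\le G(1+\xi_{j+1,j+1})\ \text{ for }j=1,2\big\}.$$

\emph{Step 2: the domain.} Let $b_k=h_k$ for even $k$ and $b_k=h_{k+2}$ for odd $k$. Let $\tilde A_k=[-b_k-3b_{k+2},-b_k]$, let $A_k$ be its middle third, and let $I_k$ be the interval between $\tilde A_k$ and $\tilde A_{k+2}$. These are intervals of the $x_k$-axis, and $|I_k|\ge b_k/2$. Put
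$$\ell_k=h_k^{3.3},\qquad m_k=G_k|I_k|/2,\qquad\ep_k=m_{k+1}/(3s_k)=h_k^{3.4+O(\gamma)}.$$
Write $[a,b]_k=\{t:a\le(-1)^kt\le b\}$, and define the intervals of heights
$$Z_k^-=[\ell_k-2\ep_k,\ell_k-\ep_k]_k,\qquad Z_k^+=[\ell_k,\ell_k+\ep_k]_k,\qquad Z_k=[\ell_k-2\ep_k,\ell_k+\ep_k]_k .$$
Let $W_k$ be the middle fifth of $[\ell_k-\ep_k,\ell_k]_k$, and let $Y_k$ be the convex hull of $Z_{k-1}\cup Z_k^-$.

Define $c_1,c_2$ near $0$ as follows. They vanish on $[0,\infty)$, they satisfy
$$(-1)^kc_k=-\ell_{k+1}\ \text{ on }I_k,\qquad(-1)^kc_k=\ell_k-\ep_k\ \text{ on }A_k,$$
and on the outer thirds of $\tilde A_k$ they are rescalings of a fixed smooth monotone step. Then $c_j^{(i)}(s)=o(|s|^{3.2-i})$ for $0\le i\le3$.

Let $\beta_0$ be smooth on $\R^2\setminus\{0\}$ and positively homogeneous of degree $3.2$, with $\beta_0(1,0)>0$ and $\beta_0=-x_1^2|x|^{1.2}$ on $\{x_1+x_2\le0\}$. On $\{x_1\le0\le x_1+x_2\}$ we require $\beta_0\le0$, with equality exactly on the ray $x_2=-2x_1$. Fix $\theta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and set
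$$\beta(x)=\beta_0(x)+c_2(x_2)\,\theta(4x_1/x_2)+c_1(x_1)\,\theta(8+4x_2/x_1).$$
Since $|D^i\beta|\le C|x|^{3.2-i}$ for $i\le3$, $\beta$ is $C^3$. Choose $\Om$ and $\Sigma$ so that, near the origin, $\Om=\{t>\beta(x)\}$ and $\Gamma_D$, $\Gamma_N$ lie over $\{x_1+x_2<0\}$, $\{x_1+x_2>0\}$. Near the origin we have
\begin{equation}\label{crest}
\begin{aligned}
&\beta\le c_2(x_2)\ \text{ on }\{x_1+x_2\le0\},&&\text{with equality if }x_1=0,\\
&\beta\le c_1(x_1)\ \text{ on }\{x_1<0\le x_1+x_2\},&&\text{with equality if }x_2=-2x_1 .
\end{aligned}
\end{equation}
Indeed, wherever $c_j\ne0$ and its cut-off is less than $1$, we have $\beta_0\le-c|x|^{3.2}$.

\emph{Step 3: the field $\sigma^*$.} The \emph{band} of direction $j$ with potential $\Psi$ is the field whose only nonzero entries are
$$\sigma_{jj}=\partial_t\Psi,\qquad\sigma_{jt}=-\partial_j\Psi,\qquad\sigma_{tt}=\int_{-\infty}^t\partial_j^2\Psi .$$
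It is divergence free. For an interval $Z$, let $\pi_Z(t)=|Z\cap(-\infty,t)|/|Z|$. For an interval $I$, let $\chi_I(x_k)$ increase smoothly from $0$ to $1$ across $I$, with slope at most $2/|I|$. Let $\Lambda_k=h_k^{0.75}$. For $k\ge k_0$ large, take a main band of direction $k$ and an auxiliary band of direction $k+1$, with potentials
\begin{align*}
\Psi_k&=m_k\mathbf 1_{I_{k-1}}(x_{k+1})\,\theta(x_k/\Lambda_k)\big[(1-\chi_{A_k})\pi_{Z_{k-1}}+(\chi_{A_k}-\chi_{I_k})\pi_{Z_k^-}+\chi_{I_k}\pi_{Z_k^+}\big],\\
\Psi_k'&=h_k^{-2.5}|Y_k|\,\mathbf 1_{A_k}(x_k)\,\theta(x_{k+1}/\Lambda_k)\,\pi_{Y_k}.
\end{align*}
Multiply the bands of direction $1$ by $\mathbf 1_{\{x_1<0\}}$. On $\{x_1=0\}$ their first column is supported in $\{t\le c_2(x_2)\}$. By \eqref{crest} they remain divergence free in $\Om$, and they stay away from $\Gamma_N$. Over $\Gamma_N$, the bands of direction $2$ are supported in $\{t\ge c_1(x_1)\}$, hence in $\overline\Om$. So every band has zero normal trace on $\Gamma_N$.

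Each band of index $k$ lies over a rectangle of area at most $h_k^{1.75-O(\delta)}$, on which $|\nabla\beta|\le C\Lambda_k^{2.2}=Ch_k^{1.65}$. Its entry $\sigma_{jj}$ lies in $[0,h_k^{-2.5}]$ and vanishes for $|t|>2\ell_{k-1}$. For $|t|\le1$ its other entries are bounded by $h_k^{-0.7-O(\delta)}$. In particular its normal trace is bounded by $Ch_k^{-0.85}$. So, near the origin, the squared $L^2$ norms of the band and of its normal trace are at most $h_k^{0.04}$.

The shear terms containing $\theta'$ are bounded by $h_k^{0.04}$, so their sum is $\K$-valued. The remaining shear $(-1)^k\sigma_{kt}$ of the $k$th main band is nonnegative. It is supported in $\{x_{k+1}\in I_{k-1}\}$, in two places:
\begin{itemize}
\item On $\{x_k\in I_k,\ t\in Z_k\}$ it is at most $G_k\le G(s_k)$. There the next main band has tension $m_{k+1}/|Z_k|=s_k$.
\item On $\{x_k\in A_k,\ t\in Y_k\}$ it is at most $h_k^{-2.4\gamma-O(\delta)}\le G(h_k^{-2.5})$. There the auxiliary band has tension $h_k^{-2.5}$.
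\end{itemize}
These regions do not overlap for bands of the same direction. Hence the sum of all bands takes values in $2\K$. Let $\sigma^*$ be half this sum, times a cut-off equal to $1$ near the origin. Then $\sigma^*\in\cK_0$. To obtain the bounded approximations, keep the bands of index at most $k$, and the main band of index $k+1$ with both functions $\chi$ replaced by $0$.

Let $X_k(\tau)$ be the mean of $(1+\tau_{k+1,k+1})/s_k$ over the box $\{x_k\in I_k,\ x_{k+1}\in I_{k-1},\ t\in W_k\}$, which lies in $\Om$. Then
\begin{equation}\label{half}
X_k(\sigma^*)\ge1/2\qquad\text{for all large }k .
\end{equation}

\emph{Step 4: estimates for smooth fields.} Let $\tau\in\cD_0$, extended by zero, with $\|\tau\|_{\Hd}\le M$. Let $k$ be large, depending on $M$ but not on $\tau$. Put $h=h_k$ and $R=h_{k-4}$. We work in $\{|x|\le3R,\ |t|\le4\ell_{k-1}\}$. In this region
\begin{equation}\label{deep}
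\beta\le-h^{3.27}<-4\ell_{k-1}\qquad\text{if }x_1+x_2\le0,\ |x_1|\ge h^{1.02}.
\end{equation}
Consider horizontal segments of two kinds. Those of direction $1$ have $|x_2|\le h_{k-3}$ and run from $x_1=-R$ to $x_1=R$. Those of direction $2$ have $h^{1.02}\le|x_1|\le R$ and run from $x_2=-R$ to $x_2=2x_1^-$. Call a segment of direction $j$ \emph{blocked} if
$$(-1)^jt<(-1)^jc_{j+1}(x_{j+1}).$$
By \eqref{crest}, \eqref{deep} and $\beta_0(1,0)>0$, a blocked segment misses $\Gamma_D$ and ends outside $\overline\Om$.

Let $J$ be an interval with $|J|\ge h^{1.1}$. Let $\phi(x_j,t)\in[0,1]$ be piecewise constant and nondecreasing in $x_j$, and a trapezoidal function of $t$. Consider the segments of direction $j$ with $x_{j+1}\in J$. Assume that, on the support of $\phi$, they miss $\Gamma_D$ and end outside $\overline\Om$. Multiply $(\Div\tau)_j=\partial_j\tau_{jj}+\partial_{j+1}\tau_{12}+\partial_t\tau_{jt}$ by $\phi$, and integrate by parts over these segments from $x_j=a\in[-R,0]$ to their ends. This gives
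\begin{equation}\label{balance}
\int_{\{x_j=a,\ x_{j+1}\in J\}}\phi\,(1+\tau_{jj})\le\int G(1+\tau_{j+1,j+1})\,\big((-1)^j\partial_t\phi\big)^-+CR|J| .
\end{equation}
Indeed, the part of $\partial_t\phi$ with the other sign contributes at most $CR|J|$. The bounds $\tau_{jj}\ge-1$ and $|\tau_{12}|\le1$ control the jumps of $\phi$ and the lateral faces by $CR\ell_{k-1}$. The divergence contributes at most $CM(R|J|\ell_{k-1})^{1/2}$. Both are less than $R|J|$.

By Jensen's inequality and \eqref{G}, on any box of volume at least $h^6$,
\begin{equation}\label{E0}
\text{mean of }G(1+\tau_{ii})\ \le\ G(1+Mh^{-3})\le h^{-4\gamma},\qquad i=1,2 .
\end{equation}
Now let $W$ be an interval with $|W|\ge h^{3.5}$. Suppose that all segments of direction $j$ with $x_{j+1}\in J$ and $t$ in the concentric interval $3W$ are blocked. Use \eqref{balance} and \eqref{E0} with $\phi(t)$ equal to $1$ on $W$ and to $0$ outside $3W$. The mean of $1+\tau_{jj}$ over each section $\{x_j=a\}\times J\times W$ is then at most $h^{1-5\gamma}/|W|$. By Jensen's inequality, on each such section
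\begin{equation}\label{E1}
\text{mean of }G(1+\tau_{jj})\ \le\ G(h^{1-5\gamma}/|W|).
\end{equation}

\emph{Step 5: the recursion.} Apply \eqref{balance} with $j=k$ and $J=I_{k-1}$. As a function of $(-1)^kt$, let $\phi$ rise from $0$ to $1$ on $[-2\ell_{k-1},-\ell_{k-1}]_k$, and return linearly to $0$ on
$$W=\begin{cases}[\ell_k/4,\ell_k/2]_k&\text{if }x_k<\min\tilde A_k,\\ [2\ell_k,3\ell_k]_k&\text{if $k$ is odd and }x_1>h^{1.02},\\ W_k&\text{otherwise.}\end{cases}$$
This $\phi$ is allowed. Segments over $I_{k-1}$ with $(-1)^kt<\ell_k$ are blocked, and the second case is covered by \eqref{deep}.

Average over $a\in I_{k-2}$ and divide by $G_k|I_k||I_{k-1}|$. Since $\phi=1$ on $W_{k-1}$ and $s_{k-1}|W_{k-1}|=G_k|I_k|/30$, the left side is at least $X_{k-1}(\tau)/30$. The term $CR|J|$ gives $h^{2.4\gamma-O(\delta)}$.

We split the remaining integral according to $x_k$. Note that $(-1)^kc_k<0$ on $I_{k-2}$, and $(-1)^kc_k\le\ell_k-\ep_k$ to the right of $I_{k-2}$. So the crossing segments, of direction $k+1$ and height in $3W$, are blocked, except in the strip of the last item below.
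\begin{itemize}
\item On $I_k$, the definition of $G$ gives at most $X_k(\tau)+G_{k-1}/G_k$.
\item Where $W\ne W_k$, \eqref{E1} bounds the mean of $G$ by $h^{-2.3\gamma-O(\gamma^2)}$. The contribution is at most $h^{0.1\gamma-O(\delta)}$.
\item Consider $\tilde A_k$, and the interval from $\max I_k$ to $2b_{k-1}$ ($k$ even) or to $-h^{1.02}$ ($k$ odd). Their lengths lie between $h^{1.1}$ and $Ch^\delta|I_k|$. By \eqref{E1} the mean of $G$ is at most $G_kh^{-O(\gamma^2)}$. The contribution is at most $h^{\delta-O(\gamma^2)}$.
\item For odd $k$, the strip $|x_1|\le h^{1.02}$ contributes at most $h^{0.02-O(\gamma)}$, by \eqref{E0}.
\end{itemize}
For $\gamma$ small all these exponents are positive, and $G_{k-1}/G_k=h_{k-1}^{2.4\gamma\delta}$. So there is $\alpha>0$ such that
$$X_{k-1}(\tau)\le30X_k(\tau)+h_k^\alpha\qquad\text{for }k\ge k_1(M).$$
Since $\tau$ is bounded, $30^kX_k(\tau)\to0$. Therefore $X_k(\tau)\le\sum_{i\ge1}30^{i-1}h_{k+i}^\alpha$ for $k\ge k_1(M)$. This bound is independent of $\tau$ and tends to $0$ as $k\to\infty$. Each $X_k$ is continuous on $L^2$, so $X_k(\sigma)\to0$ for every $\sigma\in\cC_0$. By \eqref{half}, $\sigma^*\notin\cC_0$.
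\end{proof}

\section{Dynamic elasto-plasticity}

\subsection{The model with dissipative boundary conditions}\mbox{}

\noindent$(H_3)$ \textbf{The elastic properties.} $\A:\M\to\M$ is linear, symmetric and positive definite.

\noindent$(H_4)$ \textbf{The boundary matrix.} $S\in L^\infty(\pO;\M)$ and $S\ge c\,\mathrm{Id}$ for some $c>0$.

\noindent$(H_5)$ \textbf{The loads.} The body force is $f\in W^{1,1}(0,T;L^2(\Om;\R^n))$ and the boundary displacement is $w\in W^{3,1}(0,T;H^1(\Om;\R^n))$. The surface load is $g=\rho\nu$, where $\rho\in C^2([0,T];C^1(\overline\Om;\M))$ and $\rho(t,x)+\mathbf B_r\subset\K$ for a fixed $r>0$.

We impose $S(\dot u-\dot w)+\sigma\nu=g$ in relaxed form. The unknown is $U=(v,\sigma)$, with $v=\dot u-\dot w$. It lies in the Hilbert space $\X=L^2(\Om;\R^n\times\M)$, normed by $\|U\|^2=\int_\Om(|v|^2+\A^{-1}\sigma:\sigma)$. Given $u_0\in H^1(\Om;\R^n)$, we recover
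\begin{equation}\label{recover}
u(t)=u_0+\int_0^t(v+\dot w)\,ds,\qquad e=\A^{-1}\sigma,\qquad p=Eu-e\ \text{ in }\Om .
\end{equation}

To a proper, convex, lower semicontinuous $\Phi:\Hd\to[0,\infty]$ we associate the operator
$$\cB(v,\sigma)=\{(-\Div\sigma,-\A\eta):\ L_{v,\eta}\in\partial\Phi(\sigma)\}.$$
For $\Xi_i\in\cB U_i$ we have $\langle\Xi_1-\Xi_2,U_1-U_2\rangle=(L_{v_1,\eta_1}-L_{v_2,\eta_2})(\sigma_1-\sigma_2)\ge0$. The inclusion $U+\cB U\ni Y=(v',\sigma')$ is solved by $U=(v'+\Div\sigma,\sigma)$, where
\begin{equation}\label{min}
\sigma\text{ minimizes }\Phi+\mathcal Q,\qquad\mathcal Q(\tau)=\tfrac12\|(v'+\Div\tau,\tau-\sigma')\|^2 .
\end{equation}
By Minty's theorem \cite{Br}, $\cB$ is maximal monotone, and $(I+h\cB)^{-1}$ is nonexpansive on $\X$ for all $h>0$. We write $J=(I+\cB)^{-1}$. With $F=(f-\ddot w,\A E\dot w)$, all our problems take the form
\begin{equation}\label{incl}
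F(t)-\dot U(t)\in\cB(t)U(t)\qquad\text{for a.e. }t .
\end{equation}
This means that $\ddot u-\Div\sigma=f$ and $L_{v,\eta}\in\partial\Phi_t(\sigma)$, with $\eta=\dot e-E\dot w$. By monotonicity, Lipschitz solutions are determined by $U(0)$.

\begin{lemma}\label{minty}
Let $\cB_k(t),\cB(t)$ be such operators, and assume that
\begin{equation}\label{res}
J_k(\cdot)Y(\cdot)\to J(\cdot)Y(\cdot)\ \text{ in }L^2(0,T;\X)\quad\text{for every }Y\in L^2(0,T;\X).
\end{equation}
Let $U_k$ be bounded in $W^{1,\infty}(0,T;\X)$, with $U_k(0)\to U_0$. Suppose that $F_k-\dot U_k\in\cB_k(t)\tilde U_k$ a.e., where $F_k\to F$ and $\tilde U_k-U_k\to0$ in $L^2(0,T;\X)$. Then $U_k$ converges in $C([0,T];\X)$ to the Lipschitz solution of \eqref{incl} with $U(0)=U_0$.
\end{lemma}

\begin{proof}
Let $U$ be the weak* limit of a subsequence. Put $Y=U+F-\dot U$, $V_k=J_kY$ and $V=JY$. Since $Y-V_k\in\cB_kV_k$, monotonicity gives
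\begin{align*}
0&\le\int_0^t\langle F_k-F+\dot U-\dot U_k+V_k-U,\ \tilde U_k-V_k\rangle\,ds\\
&=-\tfrac12\|U_k(t)-U(t)\|^2-\int_0^t\|U-V\|^2ds+o(1).
\end{align*}
Hence $U=V$, which is \eqref{incl}, and $U_k(t)\to U(t)$. The Lipschitz bound makes the convergence uniform, and uniqueness extends it to the whole sequence.
\end{proof}

All functionals $\Phi_t$ below vanish at $\rho(t)$, so that
\begin{equation}\label{base}
(-\Div\rho(t),0)\in\cB(t)(0,\rho(t)).
\end{equation}
Thus $\|J(t)Y\|\le\|Y\|+C$, and pointwise convergence of the resolvents implies \eqref{res}.

Let $\cG$ be the set of those $\sigma$ for which $(\sigma,\sigma\nu)$ lies in the closure of $\{(\tau,\tau\nu):\tau\in C^1(\overline\Om;\K)\}$ in $\Hd\times L^2(\pO)$. This closure is convex, hence weakly closed. By Lemma \ref{approx}, $\cG$ contains $\cK\cap H^1$ and $\cK\cap L^\infty$. The dissipative problem is \eqref{incl} for the operator $\cB_S(t)$ associated with
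$$\Phi_{S,t}(\sigma)=\frac12\int_\pO S^{-1}(\sigma\nu-g(t))\cdot(\sigma\nu-g(t))\ \text{ if }\sigma\in\cG,\qquad+\infty\text{ otherwise}.$$
Define $z$ by $Sz+\sigma\nu=g(t)$. Then $L_{v,\eta}\in\partial\Phi_{S,t}(\sigma)$ means that $\sigma\in\cG$ and
\begin{equation}\label{VI}
L_{v,\eta}(\tau-\sigma)+\int_\pO z\cdot(\tau-\sigma)\nu\le0\qquad\text{for all }\tau\in\cG .
\end{equation}

\begin{theorem}\label{diss}
Assume $(H_1)$--$(H_5)$ and let $\Xi^0\in\cB_S(0)U^0$. The dissipative problem has a unique Lipschitz solution with $U(0)=U^0$, and
$$\|U\|_{W^{1,\infty}(0,T;\X)}+\operatorname*{ess\,sup}_t|\dot p(t)|(\Om)\le C .$$
The constant depends on a bound for $\|U^0\|+\|\Xi^0\|$, but not on $S$.
\end{theorem}

\begin{proof}
Let $\Xi\in\cB_S(t)U$ and $\zeta\in C^1(\overline\Om;\mathbf B_r)$. Taking $\tau=\rho+\zeta$ in \eqref{VI},
\begin{equation}\label{safe}
L_{v,\eta}(\zeta)+\int_\pO z\cdot\zeta\nu+\int_\pO Sz\cdot z\le L_{v,\eta}(\sigma-\rho)\le C(1+\|U\|)(1+\|\Xi\|).
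\end{equation}
Hence, for every $\zeta\in C^1(\overline\Om;\M)$ and uniformly in $S$,
\begin{equation}\label{z}
\Big|\int_\pO z\cdot\zeta\nu\Big|\le C(1+\|U\|)(1+\|\Xi\|)\|\zeta\|_{C^1}.
\end{equation}
If $\Xi_i\in\cB_S(t_i)U_i$, adding the two inequalities \eqref{VI} gives
\begin{equation}\label{two}
\langle\Xi_1-\Xi_2,U_1-U_2\rangle\ge\int_\pO S(z_1-z_2)\cdot(z_1-z_2)-\int_\pO(z_1-z_2)\cdot(g(t_1)-g(t_2)).
\end{equation}
In particular $\|J_S(t_1)Y-J_S(t_2)Y\|\le C_S|t_1-t_2|$.

Let $h=T/m$, $F^j=F(jh)$ and $\rho^j=\rho(jh)$. Define
$$U^j=(I+h\cB_S(jh))^{-1}(U^{j-1}+hF^j),\qquad D^j=(U^j-U^{j-1})/h,\qquad D^0=F^0-\Xi^0 .$$
Then $F^j-D^j\in\cB_S(jh)U^j$ for $0\le j\le m$. By \eqref{base}, $\|U^j-(0,\rho^j)\|$ increases by at most $Ch$ at each step, so $\|U^j\|\le C$. With $\zeta^j=(\rho^j-\rho^{j-1})/h$, \eqref{two} yields
$$\tfrac12\|D^j\|^2-\tfrac12\|D^{j-1}\|^2\le\langle F^j-F^{j-1},D^j\rangle+\int_\pO(z^j-z^{j-1})\cdot\zeta^j\nu .$$
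Sum over $j$, sum the last term by parts, and use \eqref{z}. Since $\|\zeta^j\|_{C^1}\le C$ and $\|\zeta^{j+1}-\zeta^j\|_{C^1}\le Ch$, the number $M=\max_j\|D^j\|$ satisfies $M^2\le C(1+M)$, with $C$ independent of $h$ and $S$. Lemma \ref{minty}, applied to the affine and piecewise constant interpolants, provides the solution. The bound on $\dot p=Ev-\eta$ follows from \eqref{safe} with compactly supported $\zeta$.
\end{proof}

\begin{remark}\label{BCrem}
For $w=0$ and $\rho=0$ this is the solution of \cite{BC}. Indeed, as $\sigma\in\cG$, \eqref{green} gives
$$L_{v,\eta}(\varphi\sigma)+\int_\pO\varphi\,z'\cdot\sigma\nu\le\int_\Om\varphi\,dH(\dot p)+\int_\pO\varphi H((z'-v)\odot\nu)$$
for all smooth $\varphi\ge0$ and $z'\in L^2(\pO)$. By \eqref{VI} and \eqref{dual}, equality holds for $z'=z$ and $\varphi=1$, hence for $z'=z$ and all $\varphi$. This contains the flow rule in $\Om$. It also shows that $z$ minimizes $z'\mapsto\int_\pO[H((z'-v)\odot\nu)+Sz\cdot z']$. So $z$ attains a.e. the infimum
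$$\psi(x,v)=\inf_{z'}\big\{\tfrac12Sz'\cdot z'+H((z'-v)\odot\nu)\big\}.$$
Therefore $D_v\psi(x,\dot u)=Sz=-\sigma\nu$, and
$$H(\dot p)(\Om)+\int_\pO\psi(x,\dot u)+\frac12\int_\pO S^{-1}\sigma\nu\cdot\sigma\nu=\lang F-\dot U,U\rangle .$$
These are the relaxed boundary condition and the energy balance. Together with \eqref{system} and the initial conditions, they characterize the unique solution of \cite{BC}; see \cite[Theorem 4.1]{BL}. We use \cite{BC} only for this identification.
\end{remark}

\subsection{Derivation of mixed boundary conditions}\mbox{}

\noindent$(H_6)$ \textbf{The initial conditions.} $u_0,v_0\in H^1(\Om;\R^n)$, $v_0=\dot w(0)$ on $\Gamma_D$, and $\sigma_0\in\cC_{\rho(0)}$. We put $U_0=(v_0-\dot w(0),\sigma_0)$.

Under \eqref{D}, the last condition just says $\sigma_0\in\cK_{\rho(0)}$. The same is true without \eqref{D} if $\sigma_0$ is bounded, by Propositions \ref{plane} and \ref{equiv} for $\K\cap\mathbf B_R$.

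A family $(S_\lambda)$ of matrices satisfying $(H_4)$ is \emph{admissible} if $S_\lambda^{-1}\to0$ in $L^1_{\rm loc}(\Gamma_D)$ and $S_\lambda\to0$ in $L^1_{\rm loc}(\Gamma_N)$. An example is \eqref{Slambda}. Initial data $U_0^\lambda$ are \emph{well prepared} if $U_0^\lambda\to U_0$ in $\X$ and there is a bounded family $\Xi_0^\lambda\in\cB_{S_\lambda}(0)U_0^\lambda$. The data of \cite[Lemma 4.1]{BL} are well prepared. Indeed, if $v,\sigma\in H^1$, $\sigma\in\cK$ and $Sv+\sigma\nu=g(0)$, then \eqref{VI} holds with $\eta=Ev$.

\begin{definition}
A \emph{solution of the mixed problem} is a triple
\begin{gather*}
u\in W^{2,\infty}(0,T;L^2(\Om;\R^n))\cap C^{0,1}([0,T];BD(\Om)),\\
e\in W^{1,\infty}(0,T;L^2(\Om;\M)),\qquad p\in C^{0,1}([0,T];\mathcal M(\Om\cup\Gamma_D;\M)),
\end{gather*}
with $\sigma=\A e\in L^\infty(0,T;\Hd)$, that satisfies:
\begin{enumerate}
\item the initial conditions $u(0)=u_0$, $\dot u(0)=v_0$, $\sigma(0)=\sigma_0$;
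\item the kinematic relations $Eu=e+p$ in $\Om$ and $p=(w-u)\odot\nu\,\Hs$ on $\Gamma_D$;
\item the equation of motion $\ddot u-\Div\sigma=f$;
\item the stress constraint $\sigma\in\K$ a.e.;
\item the boundary condition $\sigma\nu=g$ on $\Gamma_N$;
\item the flow rule: for a.e. $t$, $(\dot u-\dot w,\dot e-E\dot w,\dot p)\in\mathcal A$ and $H(\dot p)=[\sigma:\dot p]$ in $\mathcal M(\R^n)$, where $\dot p$ is the weak* derivative.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Assume $(H_1)$--$(H_3)$, $(H_5)$ and $(H_6)$.

{\rm(A)} Suppose that \eqref{D} holds. This is the case if $\Sigma=\emptyset$, and in each of the following situations:
\begin{itemize}
\item[(i)] {\rm(P)} and {\rm(C)} hold, or $\K$ is bounded;
\item[(ii)] {\rm(I)} and {\rm(R)} hold;
\item[(iii)] the partition is one of those in Proposition \ref{generic}, with $s$ outside the countable exceptional set.
\end{itemize}
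Then the mixed problem has a unique solution. Every admissible family $(S_\lambda)$ has well prepared data. For any such data, the dissipative solutions satisfy
$$\begin{cases}
u_\lambda\to u&\text{strongly in }C^1([0,T];L^2)\text{ and weakly* in }W^{2,\infty}(0,T;L^2),\\
(e_\lambda,\sigma_\lambda)\to(e,\sigma)&\text{strongly in }C([0,T];L^2)\text{ and weakly* in }W^{1,\infty}(0,T;L^2),\\
p_\lambda(t)\rightharpoonup p(t)&\text{weakly* in }\mathcal M(\Om;\M)\text{ for every }t .
\end{cases}$$

{\rm(B)} Without \eqref{D}, the mixed problem has exactly one solution such that $\sigma(t)\in\cC_{\rho(t)}$ for a.e. $t$. There are $\delta_\lambda\to0$ such that the same assertions on data and convergence hold for this solution and the family
$$S_\lambda=\lambda\,\mathrm{Id}\ \text{ on }\{\dist(\cdot,N)>\delta_\lambda\},\qquad S_\lambda=\lambda^{-1}\mathrm{Id}\ \text{ elsewhere}.$$
\end{theorem}

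In the proof, $\cB(t)$ and $J(t)$ are associated with the indicator function of $\cC_{\rho(t)}$.

\subsection{Passing to the limit}

Assume \eqref{D}, let $(S_\lambda)$ be admissible, and fix $t$ and $Y\in\X$. Let $\tau_\lambda$ be the minimizer in \eqref{min} for $\Phi_\lambda=\Phi_{S_\lambda,t}$. Comparison with $\rho=\rho(t)$ bounds $\Phi_\lambda(\tau_\lambda)$ and $\|\tau_\lambda\|_{\Hd}$. Let $\tau$ be the weak limit of a subsequence. For $\varphi\in C_c^\infty(\R^n\setminus(\Gamma_D\cup\Sigma);\R^n)$,
$$\Big|\int_\pO(\tau_\lambda\nu-g)\cdot\varphi\Big|^2\le2\Phi_\lambda(\tau_\lambda)\int_\pO S_\lambda\varphi\cdot\varphi\to0 .$$
Hence $\tau\in\cK_\rho$, and $\cK_\rho=\cC_\rho$ by Proposition \ref{equiv}. If $\tau'\in\cD_\rho$, then $\tau'\nu-g$ is bounded and compactly supported in $\Gamma_D$, so $\Phi_\lambda(\tau')\to0$. Therefore
$$\limsup\mathcal Q(\tau_\lambda)\le\inf_{\cD_\rho}\mathcal Q=\min_{\cC_\rho}\mathcal Q\le\mathcal Q(\tau)\le\liminf\mathcal Q(\tau_\lambda).$$
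So $\tau$ is the minimizer of $\mathcal Q$ on $\cC_\rho$, and the convergence is strong. This proves $J_{S_\lambda}(t)Y\to J(t)Y$, and hence \eqref{res}.

Now drop \eqref{D}. We may assume $N\ne\emptyset$. Proposition \ref{generic} with $\phi=-\dist(\cdot,N)$ gives $d_j\downarrow0$ such that \eqref{D} holds for the Dirichlet parts $\{\dist(\cdot,N)>d_j\}$. Denote by $J^j_\lambda$ the resolvents for the matrices \eqref{Slambda} of the $j$th partition, and by $J^j$ their limit. The corresponding sets $\cD^j_{\rho(t)}$ increase to $\cD_{\rho(t)}$. The same argument on minimizers gives $J^j(t)Y\to J(t)Y$.

Fix dense sequences in $L^2(0,T;\X)$ and in $\X$. Choose $\lambda_j\uparrow\infty$ such that, for $\lambda\ge\lambda_j$, the maps $J_\lambda^j(\cdot)-J^j(\cdot)$ and $J^j_\lambda(0)-J^j(0)$ have norm at most $1/j$ on the first $j$ elements of the respective sequences. Put $\delta_\lambda=d_j$ for $\lambda_j\le\lambda<\lambda_{j+1}$. Since resolvents are nonexpansive, we again obtain \eqref{res} and $J_{S_\lambda}(0)\to J(0)$ pointwise.

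In both cases, $(H_6)$ and Lemma \ref{support} with $q=0$ provide some $\Xi_0\in\cB(0)U_0$. The data $J_{S_\lambda}(0)(U_0+\Xi_0)$ are then well prepared. For any well prepared data, Theorem \ref{diss} and Lemma \ref{minty} show that $U_\lambda$ converges in $C([0,T];\X)$ to the solution $U$ of \eqref{incl} with $U(0)=U_0$. The other convergences follow from \eqref{recover} and the uniform bounds.

\subsection{Flow rule}

Define $(u,e,p)$ from $U$ by \eqref{recover}. Conditions (1), (3), (4) and (5) follow from \eqref{incl}. For a.e. $t$, $\sigma(t)$ maximizes $L_{v,\eta}$ on $\cC_{\rho(t)}$. By Lemma \ref{support} there is $q(t)$ with $(v,\eta,q)\in\mathcal A$ and
\begin{equation}\label{mass}
r|q|(\Om\cup\Gamma_D)\le H(q)(\Om\cup\Gamma_D)-\int\rho:dq=L_{v,\eta}(\sigma-\rho)\le C .
\end{equation}
So $v(t)$ is essentially bounded in $BD(\Om)$, and $u$ is Lipschitz with values in $BD(\Om)$. Extend $p$ to $\Gamma_D$ by (2). It is Lipschitz by the trace inequality.

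If $\tau$ is $C^1$ and vanishes near $N$, then $\int\tau:dp(t)=L_{u-w,\,e-Ew}(\tau)$. The time derivative of the right side is $\int\tau:dq(t)$, so $\dot p=q$. The measure $H(\dot p)-[\sigma:\dot p]$ is nonnegative by \eqref{conv}, and has zero mass by the equality in \eqref{mass}. This proves (6).

\subsection{Uniqueness}

Consider a solution with $\sigma(t)\in\cC_{\rho(t)}$ for a.e. $t$. Testing (6) with $\varphi=1$ on $\overline\Om$ gives the equality in \eqref{mass}. By Lemma \ref{support}, $\sigma(t)$ maximizes $L_{v,\eta}$ on $\cC_{\rho(t)}$. Hence $(\dot u-\dot w,\sigma)$ solves \eqref{incl} and equals $U$, and (1) and (2) determine $u$ and $p$. Under \eqref{D}, every solution has $\sigma(t)\in\cK_{\rho(t)}=\cC_{\rho(t)}$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Sharpness}

\begin{theorem}\label{sharp}
Take $\Om\subset\R^3$, $\Sigma$ and $\K$ from Proposition \ref{example}, any $\A$, $w=0$, $\rho=0$, and $S_\lambda$ as in \eqref{Slambda}. There are a time-independent $f\in L^2(\Om;\R^3)$ and initial data in $C_c^\infty(\Om)$ for which no subsequence of the dissipative solutions converges, even weakly, to the solution of Theorem \ref{main}{\rm(B)}. Consequently, either the mixed problem has several solutions, or no limit of the dissipative solutions solves it.
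\end{theorem}

\begin{proof}
By Proposition \ref{example}, $\sigma^*\in\cG$ and $\Phi_{S_\lambda,t}(\sigma^*)\le C/\lambda$. Let $f=-\Div\sigma^*$, $U^*=(0,\sigma^*)$ and $u_0=v_0=0$. Choose $\sigma_0\in C_c^\infty(\Om;\M)$, with values in the interior of $\K$, such that $\|U_0-U^*\|\le\ep$. The data $U_0^\lambda=U_0$ are well prepared. The subgradient inequality gives
$$\frac12\frac d{dt}\|U_\lambda-U^*\|^2=L_{v_\lambda,\eta_\lambda}(\sigma^*-\sigma_\lambda)\le C/\lambda .$$
So any weak limit $U=(v,\sigma)$ satisfies $\|U(t)-U^*\|\le\ep$ for all $t$. By the equation of motion, the average $\hat\sigma=T^{-1}\int_0^T\sigma\,dt$ satisfies $\Div(\hat\sigma-\sigma^*)=v(T)/T$. Hence $\|\hat\sigma-\sigma^*\|_{\Hd}\le C\ep$, with $C$ depending only on $\A$ and $T$. For $\ep$ small, $\hat\sigma\notin\cC_0$. The solution of Theorem \ref{main}(B) has $\hat\sigma\in\cC_0$, since $\cC_0$ is closed and convex.
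\end{proof}

\end{document}
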